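# Admissible groups over function fields of curves over local fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be the function field of a curve over a nonarchimedean local field of residue characteristic $p$. We determine exactly which finite groups of order prime to $p$ are admissible over $F$, with no hypothesis on roots of unity or on the reduction of the curve. If $F$ has characteristic $p$, we determine all admissible finite groups. This replaces the necessary condition of Reddy and Suresh by a strictly stronger one that is also sufficient.

## 1. Introduction

A finite group $G$ is *admissible* over a field $F$ if some central division algebra over $F$ has a maximal subfield that is Galois over $F$ with group $G$ (Schacher [Sch]).

Throughout, $K$ is a nonarchimedean local field of residue characteristic $p$, and $F$ is the function field of a smooth, projective, geometrically connected curve $X$ over $K$. The letter $\ell$ denotes a prime different from $p$.

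### Previous results

The best results I know of for these fields are due to Reddy and Suresh [RS]. Suppose $p\nmid|G|$.

* If $G$ is admissible over $F$, each Sylow subgroup has a normal series $P\supseteq P_1\supseteq P_2$ with $P/P_1$ and $P_2$ cyclic and $P_1/P_2$ metacyclic [RS, Theorem 1, Corollary 3.8].
* If all Sylow subgroups are abelian of rank at most $4$, and $K$ contains the $|G|$-th roots of unity, then $G$ is admissible [RS, Corollary 4.3].

A classification was known for curves over complete discretely valued fields with *algebraically closed* residue field. There, a group of order prime to the residue characteristic is admissible exactly when its Sylow subgroups are abelian of rank at most $2$ (Harbater–Hartmann–Krashen [HHK2]). Davidov [Dav], building on Guico [Gui], extended this classification to groups of any order in equal characteristic.

### New results

A *model* of $F$ is a regular, flat, projective $\mathcal O_K$-scheme with function field $F$ whose reduced closed fibre has strict normal crossings. Put
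$$q=p^{d},\qquad d=\gcd\{[k(Q):\mathbb F_p] : Q\text{ a closed point of a model}\}.$$
This does not depend on the model (Lemma 1). If $X(K)\ne\emptyset$, then $q$ is the order of the residue field of $K$. In particular $q=p$ for $\mathbb Q_p(t)$.

**Definition.** A finite $\ell$-group $P$ is *of type $q$* if it has generators $x,y,z,w$ (possibly trivial) such that $\langle x,y,z\rangle$ is normal in $P$ and, for some integers $a,b\ge1$,
$$xy=yx,\qquad zxz^{-1}=x^{q^a},\qquad zyz^{-1}=y^{q^a},\qquad wxw^{-1}=x^{q^b}.$$

**Theorem A.** *Let $G$ be any finite group and $G_p$ a Sylow $p$-subgroup.*

1. *If $G$ is admissible over $F$, then for every $\ell\neq p$ its Sylow $\ell$-subgroups are of type $q$.*
2. *Conversely, if these subgroups are of type $q$ and $G_p$ is admissible over $F$, then $G$ is admissible over $F$.*

**Theorem B.** *Assume one of the following:*

* *$p\nmid|G|$;*
* *$\operatorname{char}K=p$;*
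* *$X(K)\neq\emptyset$ and $G_p$ is a Galois group over $K$. For $K=\mathbb Q_p$ with $p$ odd, the last condition says that $G_p$ is generated by two elements.*

*Then $G$ is admissible over $F$ if and only if its Sylow $\ell$-subgroups are of type $q$ for all $\ell\ne p$.*

**Corollary C.** *For groups of order prime to $p$ the following hold.*

1. *Subgroups and quotients of admissible groups are admissible.*
2. *A group with abelian Sylow subgroups is admissible if and only if they have rank at most $4$.*
3. *A group is admissible if each Sylow $\ell$-subgroup is metacyclic or has order at most $\ell^4$.*
4. *Let $H_\ell=\langle r,s\mid r^{\ell^2}=s^\ell=1,\ srs^{-1}=r^{1+\ell}\rangle$. Then $H_\ell\times H_\ell$ is admissible if and only if $q^{\ell-1}\not\equiv1\pmod{\ell^2}$.*

For example, for odd $p$ the product of two dihedral groups of order $8$ is admissible over $\mathbb Q_p(t)$ exactly when $p\equiv3\pmod4$. The series $H_\ell\times H_\ell\supset H_\ell\times\langle r\rangle\supset\langle r\rangle\times1$ always satisfies the Reddy–Suresh condition, so that condition is not sufficient.

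When $\operatorname{char}K=0$, I do not classify all admissible groups of order divisible by $p$. The next result shows that no criterion in terms of Sylow subgroups can do so.

**Proposition D.** *If $\operatorname{char}K=0$, there are two finite groups with isomorphic Sylow subgroups, exactly one of which is admissible over $K(t)$.*

The main work is Theorem A(2). In §4 we realize each group of type $q$ over a field $k(\xi)((T))$ with $k$ finite, killing all obstructions by base changes that keep the residue field rational. In §5 we transfer this to a two-dimensional local ring, and in §6 we patch.

The patching of Sylow subgroups follows [HHK2], and an intermediate blow-up is also used in [Dav]. The index count in §3 is that of [RS, §3]. Killing Brauer classes by a rational base change goes back to Yanchevskii and Mestre.

## 2. Preliminaries

### 2.1. Pairs

Write $\Gamma_E$ for the absolute Galois group of a field $E$, and $\mathrm{cyc}$ for the cyclotomic character. Homomorphisms are continuous.

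A *$G$-pair* $(\varphi,\alpha)$ over $E$ consists of a homomorphism $\varphi:\Gamma_E\to G$, up to conjugacy, and a class $\alpha\in\operatorname{Br}(E)$ split by the fixed field of $\ker\varphi$. Its *index* is $\operatorname{ind}\alpha$, which divides $|\operatorname{im}\varphi|$. Thus $G$ is admissible if and only if there is a $G$-pair of index $|G|$. A pair for a subgroup of $G$ is also a $G$-pair.

### 2.2. Complete fields and global fields

Let $\Omega$ be a complete discretely valued field with uniformizer $T$ and residue field $\kappa$ of characteristic $p$. A compatible system of roots of $T$ identifies the tame quotient of $\Gamma_\Omega$ with $\widehat{\mathbb Z}'(1)\rtimes\Gamma_\kappa$. Fix a generator of tame inertia. A homomorphism $\varphi$ from $\Gamma_\Omega$ to an $\ell$-group $P$ is then the same as an element $x\in P$ and a homomorphism $\rho:\Gamma_\kappa\to P$ with
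$$\rho(\sigma)\,x\,\rho(\sigma)^{-1}=x^{\mathrm{cyc}(\sigma)}.\tag{1}$$
We write $\varphi=(x,\rho)$. If $\varphi$ is onto, the corresponding extension has inertia group $\langle x\rangle$, and its residue field is cut out by $\rho$ modulo $\langle x\rangle$.

We identify characters and $\ell$-primary Brauer classes of $\kappa$ with their unramified lifts. Every $\ell$-primary $\alpha\in\operatorname{Br}(\Omega)$ is uniquely of the form $\beta+(\chi,T)$. Here $\beta\in\operatorname{Br}(\kappa)$, the character $\chi:\Gamma_\kappa\to\mathbb Q/\mathbb Z$ is the residue of $\alpha$, and $(\chi,T)$ is the cup product of $\chi$ with the Kummer class of $T$. An extension of ramification index $e$ replaces the residue by the restriction of $e\chi$. If $E/\kappa$ is the cyclic extension cut out by $\chi$, then [JW, Theorem 5.15]
$$\operatorname{ind}\big(\beta+(\chi,T)\big)=[E:\kappa]\cdot\operatorname{ind}(\beta_E).\tag{2}$$

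For a global function field $\kappa$ we use the exact sequence
$$0\to\operatorname{Br}(\kappa)\to\bigoplus_v\operatorname{Br}(\kappa_v)\xrightarrow{\ \sum\operatorname{inv}_v\ }\mathbb Q/\mathbb Z\to0.\tag{3}$$
Index equals period over $\kappa$, and restriction multiplies a local invariant by the local degree.

### 2.3. Models and patching

By resolution of singularities for surfaces, models exist. They can be chosen so that finitely many given functions define morphisms to $\mathbb P^1$, or so that a given divisor has strict normal crossings.

**Lemma 1.** *Define $q$ using a model $\mathcal X$ of $F$. Let $\mathcal X'$ be a model of a finite extension $F'/F$. Then $\mathbb F_q$ embeds in the residue field of every point of the closed fibre of $\mathcal X'$. In particular, $q$ is independent of $\mathcal X$.*

*Proof.* A regular system of parameters at a closed point $Q'$ gives a rank two valuation centred at $Q'$ with residue field $k(Q')$. Its centre on $\mathcal X$ is a closed point $Q$, and $\mathbb F_q\subseteq k(Q)\subseteq k(Q')$.

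Hence, if $\kappa$ is the function field of a component of the closed fibre, the residue field of every place of $\kappa$ contains $\mathbb F_q$. The degrees of these places over the constant field of $\kappa$ have gcd $1$ (F. K. Schmidt), so $\mathbb F_q\subseteq\kappa$. For the last assertion take $F'=F$ and use symmetry. ∎

For a point $Q$ of the closed fibre, closed or generic, put $F_Q=\operatorname{Frac}\widehat{\mathcal O}_{\mathcal X,Q}$. For $\alpha\in\operatorname{Br}(F)$ we have [HHK3, Theorem 9.12]
$$\operatorname{ind}\alpha=\operatorname{lcm}_Q\operatorname{ind}\alpha_{F_Q}.\tag{4}$$
The same holds for finite extensions of $F$.

Let $\mathcal P$ be a finite set of closed points that meets every component of the closed fibre and contains all intersections of components. Let $\mathcal U$ be the set of components of its complement in the closed fibre.

For $U\in\mathcal U$, let $\widehat R_U$ be the completion, along the closed fibre, of the ring of functions regular at all points of $U$. It is complete with respect to an ideal with quotient $\mathcal O(U)$. Put $F_U=\operatorname{Frac}\widehat R_U$.

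If $Q\in\mathcal P$ lies in the closure of $U$, the *branch field* $F_{U,Q}$ is the completion of $F_Q$ along that closure. It contains $F_U$. We use two further theorems. First [HHK1, Theorem 5.1],
$$\operatorname{ind}\alpha=\operatorname{lcm}_{Z\in\mathcal P\cup\mathcal U}\operatorname{ind}\alpha_{F_Z}.\tag{5}$$
Second, base change is an equivalence from finite-dimensional $F$-vector spaces to systems of such spaces over the $F_Z$ with isomorphisms over the branch fields ([HH, Theorem 6.4], [HHK3, Proposition 3.3]).

**Lemma 2** (compare [HHK2, Lemma 4.2]). *A family of $G$-pairs over the fields $F_Z$, $Z\in\mathcal P\cup\mathcal U$, that agree over all branch fields is induced by a $G$-pair over $F$.*

*Proof.* A pair determines a $G$-Galois algebra $L$ and, by Shapiro's lemma, a class in $H^2(G,L^\times)$. It therefore determines a crossed product $A\supseteq L$ of degree $|G|$. Equal pairs give isomorphic triples $(L,A,L\hookrightarrow A)$. Choose such isomorphisms over the branch fields.

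The equivalence above respects tensor products, so the triples patch to a triple over $F$. In it, $L$ is $G$-Galois and $A$ is central simple of degree $|G|$, since this can be checked after a field extension. As $L$ is a maximal étale subalgebra of $A$, it splits $A$. ∎

### 2.4. Lifting tame covers

Let $k$ be a finite field and $W=W(k)$ its ring of Witt vectors. Let $V\subseteq\mathbb P^1_k$ be a nonempty open subset. Lift its reduced complement to a closed subscheme of $\mathbb P^1_W$ that is finite étale over $W$, and let $\mathcal V$ be the complement of this lift.

By a theorem of Grothendieck, reduction is an equivalence between finite étale covers of $\mathcal V$ and of $V$ that are tame along the boundary ([GM]; see also [LO, Appendix A]). In particular, torsors under $\ell$-groups lift.

Suppose $W\to O$ is a local homomorphism to a complete discrete valuation ring, and the residue $\bar\xi$ of $\xi\in O$ is a point of $V$. Then $\xi\in\mathcal V(O)$. The fibre of a lifted torsor at $\xi$ is the unramified lift of the original fibre at $\bar\xi$.

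## 3. Proof of Theorem A(1)

Let $L/F$ be a $G$-Galois maximal subfield of a division algebra, let $P$ be a Sylow $\ell$-subgroup, and put $F'=L^P$. The centralizer of $F'$ gives a $P$-pair $(\varphi,\alpha)$ over $F'$ of index $n=|P|$.

Choose a model of $F'$ whose normalization in $L$ is étale outside a strict normal crossings divisor. By (4), there is a point $Q$ of the closed fibre such that the pair has index $n$ over $\Omega=F'_Q$. In particular $\varphi(\Gamma_\Omega)=P$.

**Case 1: $Q$ is closed.** For suitable parameters $s,t$, the extension $L\Omega/\Omega$ is étale away from $st=0$. By Abhyankar's lemma it lies in $\Omega^{\rm ur}(s^{1/n},t^{1/n})$, where $\Omega^{\rm ur}$ is the fraction field of the strict henselization of the completed local ring. So $P$ is a quotient of $\mu_n^2\rtimes\Gamma_{k(Q)}$.

By Lemma 1, $|k(Q)|=q^a$ for some $a$. Let $x,y$ be the images of generators of $\mu_n^2$, and let $z=w$ be the image of Frobenius. These elements show that $P$ is of type $q$.

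**Case 2: $Q$ is generic.** Now $\Omega$ is a complete discretely valued field whose residue field $\kappa$ is a global function field containing $\mathbb F_q$. Over $\Omega$, write $\varphi=(x,\rho)$ and $\alpha=\beta+(\chi,T)$. Put $I=\langle x\rangle$ and $e=|I|$. Let $L_0$ be the residue field of $L\Omega$, and let $E/\kappa$ be cut out by $\chi$.

Since $L\Omega$ splits $\alpha$, the character $e\chi$ vanishes over $L_0$. Hence $[L_0E:L_0]\le e$. Over the unramified extension of $L\Omega$ with residue field $L_0E$, both $\alpha$ and $(\chi,T)$ vanish, so $\beta_{L_0E}=0$. By (2),
$$n=[E:\kappa]\operatorname{ind}\beta_E\le[E:\kappa][L_0E:E]=[L_0E:L_0][L_0:\kappa]\le e[L_0:\kappa]=n.$$
Thus $\operatorname{ind}\beta_E=[L_0E:E]$. This is a prime power, so the invariant of $\beta_E$ at some place $u$ of $E$ has order $[L_0E:E]$. As $L_0E$ splits $\beta_E$, the decomposition group at $u$ is all of $\operatorname{Gal}(L_0E/E)$.

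Put $N=I\rho(\Gamma_E)$. It is normal in $P$ with cyclic quotient, and we have just shown that $N=I\rho(\Gamma_{E_u})$.

The residue field of $u$ has order $q^a$ for some $a$. The group $\rho(\Gamma_{E_u})$ is generated by the images $y$ of a tame inertia generator and $z$ of a Frobenius element, and $zyz^{-1}=y^{q^a}$. By (1), $y$ commutes with $x$ and $zxz^{-1}=x^{q^a}$.

Finally choose $w\in\rho(\Gamma_\kappa)$ generating $P/N$. Since $\mathbb F_q\subseteq\kappa$, (1) gives $wxw^{-1}=x^{q^b}$ for some $b\ge1$. So $P$ is of type $q$. ∎

## 4. Groups of type $q$ over $k(\xi)((T))$

In this section $\kappa$ is a rational function field over a finite field containing $\mu_\ell$. Let $S$ be a finite set of places of $\kappa^{\rm sep}$ with distinct restrictions to $\kappa$. For $v\in S$ we identify $\Gamma_{\kappa_v}$ with the decomposition group of $v$.

Call a finite extension $\kappa'\subset\kappa^{\rm sep}$ of $\kappa$ *$S$-good* if

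* $\kappa'$ is again a rational function field over a finite field, and
* $\kappa'_v/\kappa_v$ is unramified of degree prime to $\ell$ for every $v\in S$.

A tower of $S$-good extensions is $S$-good. A homomorphism from $\Gamma_{\kappa_v}$ to an $\ell$-group keeps its image under an $S$-good extension.

**Lemma 3.** *Let $S'$ be a finite set of places of $\kappa$, none lying below $S$. There is an $S$-good extension $\kappa'/\kappa$ of degree divisible by $\ell$ in which every local degree above $S'$ is divisible by $\ell$.*

*Proof.* Consider the places in $S'$ and those below $S$. A constant extension of sufficiently large prime degree is $S$-good, and each of these places stays a single place in it. After one such extension we can write $\kappa=k(\xi)$ with the pole of $\xi$ not among them. They then correspond to distinct monic irreducible polynomials $f_1,\dots,f_r\in k[\xi]$.

Let $k'/k$ be a second such extension, and let $\lambda$ be a character of $k'^\times$ of order $\ell$, with $\lambda(0)=0$. For exponents $0\le i_j<\ell$, not all zero, Weil's bound [LN, Theorem 5.41] gives
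$$\Big|\sum_{c\in k'}\lambda\Big(\prod_j f_j(c)^{i_j}\Big)\Big|\le\Big(\sum_j\deg f_j\Big)|k'|^{1/2}.$$
By orthogonality of characters, if $k'$ is large then every element of $(k'^\times/k'^{\times\ell})^r$ has the form $(f_j(c))_j$ with $c\in k'$. Choose $c$ so that all $f_j(c)$ are nonzero, and $f_j(c)$ is an $\ell$-th power exactly for the places below $S$.

Put $\kappa'=k'\big((c-\xi)^{1/\ell}\big)$. This is a rational function field of degree $\ell$ over $k'(\xi)$. The residue of $c-\xi$ at $f_j$ has norm $f_j(c)$ in $k'$, and the norm induces an isomorphism on multiplicative groups modulo $\ell$-th powers. So in $\kappa'/k'(\xi)$ the places below $S$ split completely and those above $S'$ are inert. ∎

**Lemma 4.** *Let $A\to B$ be a surjection of finite $\ell$-groups and $\bar\rho:\Gamma_\kappa\to B$ a homomorphism. For each $v\in S$ let $\rho_v:\Gamma_{\kappa_v}\to A$ lift the restriction of $\bar\rho$. Then over some $S$-good extension $\kappa'$ there is a lift $\rho:\Gamma_{\kappa'}\to A$ of $\bar\rho$ that agrees with $\rho_v$ on $\Gamma_{\kappa'_v}$ for all $v\in S$.*

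*Proof.* By induction we may assume that the kernel is central of order $\ell$. Identify it with $\mu_\ell$. The obstruction to lifting $\bar\rho$ lies in $H^2(\kappa,\mu_\ell)=\operatorname{Br}(\kappa)[\ell]$, and it vanishes at the places below $S$. Apply Lemma 3 to the set $S'$ of places where it does not vanish. By (3) it dies over $\kappa'$, so a lift $\rho'$ exists there.

On $\Gamma_{\kappa'_v}$, the lifts $\rho_v$ and $\rho'$ differ by an element of $H^1(\kappa'_v,\mu_\ell)=\kappa_v'^\times/\kappa_v'^{\times\ell}$. By weak approximation these elements come from one class in $\kappa'^\times/\kappa'^{\times\ell}$. Twist $\rho'$ by that class. ∎

**Proposition 5.** *Let $P$ be an $\ell$-group of type $q$, and let $k_0/\mathbb F_q$ be a finite extension of degree prime to $\ell$. Then $P$ is admissible over $k(\xi)((T))$ for some finite field $k\supseteq k_0(\mu_\ell)$.*

*Proof.* Take $x,y,z,w,a,b$ as in the definition. The integer $j=(\ell-1)[k_0:\mathbb F_q]$ is prime to $\ell$. Replacing $(z,w,a,b)$ by $(z^j,w^j,aj,bj)$, we may assume that $k_1=\mathbb F_{q^a}\cap\mathbb F_{q^b}$ contains $k_0(\mu_\ell)$. Put
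$$I=\langle x\rangle,\quad N=\langle x,y,z\rangle,\quad e=|I|,\quad h=[N:I],\quad m=[P:N].$$
The subgroup $I$ is normal. Conjugation on it gives $\theta:P\to(\mathbb Z/e)^\times$, with image $\langle q^a,q^b\rangle=\langle|k_1|\rangle$.

Let $\psi:P\to\mathbb Q/\mathbb Z$ be the character with kernel $N$ and $\psi(w)=1/m$. Define
$$\widetilde P=\{(g,r)\in P\times\mathbb Q/\mathbb Z:\ \psi(g)=er\}.$$
This is a finite $\ell$-group mapping onto $P$.

*Step 1: the extension and the residue character.* The field $\kappa=k_1(\xi)$ has two distinct places with residue fields $\mathbb F_{q^a}$ and $\mathbb F_{q^b}$. Extend them to places $v_1,v_2$ of $\kappa^{\rm sep}$, and let $S=\{v_1,v_2\}$. Define local homomorphisms to $\widetilde P$ as follows.

* At $v_1$, send a tame inertia generator to $(y,0)$ and Frobenius to $(z,0)$. This is allowed because $zyz^{-1}=y^{q^a}$.
* At $v_2$, take the unramified homomorphism sending Frobenius to $(w,\frac1{em})$.

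Both lift the mod $e$ cyclotomic character $\Gamma_\kappa\to\theta(P)$. Apply Lemma 4 to $\widetilde P\to\theta(P)$, and replace $\kappa$ by the resulting $S$-good extension. We obtain $(\rho,\chi):\Gamma_\kappa\to\widetilde P$ with $\theta\rho=\mathrm{cyc}\bmod e$. The images of the two decomposition groups are $\langle y,z\rangle\times0$ and $\langle(w,\frac1{em})\rangle$. Therefore:

**(i)** $\varphi=(x,\rho)$ is a surjection $\Gamma_{\kappa((T))}\to P$. Let $L$ be the corresponding field and $L_0$ its residue field. The ramification index is $e$, and $L_0/\kappa$ has local degree $h$ at $v_1$.

**(ii)** $\chi$ has order $em$ and $e\chi=\psi\rho$. The place below $v_1$ splits completely in the field $E$ cut out by $\chi$.

Both properties persist under further $S$-good extensions.

*Step 2: local Brauer classes.* The residue of $(\chi,T)_L$ is the restriction of $e\chi=\psi\rho$ to $\Gamma_{L_0}$. This is zero, because $\rho(\Gamma_{L_0})\subseteq I\subseteq N$. So $(\chi,T)_L$ is an unramified class $\gamma\in\operatorname{Br}(L_0)$.

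Since $(\chi,T)$ is defined over $\kappa((T))$, the class $\gamma$ is invariant under $\operatorname{Gal}(L_0/\kappa)$. Hence $\operatorname{inv}_u\gamma$ depends only on the place of $\kappa$ below $u$. Moreover $L_0E$ splits $\gamma$, so (ii) shows that $\gamma$ is locally trivial above $v_1$.

Restriction of local Brauer groups is surjective. We can therefore choose $\ell$-primary classes $\beta_v\in\operatorname{Br}(\kappa_v)$, almost all zero, such that
$$\beta_v\text{ restricts to }-\gamma_u\text{ for every place }u\mid v\text{ of }L_0.$$
By (i) we may take $\operatorname{inv}\beta_{v_1}=1/h$.

*Step 3: reciprocity.* The sum $\delta=\sum_v\operatorname{inv}\beta_v$ has $\ell$-power order. Applying Lemma 3 repeatedly with $S'=\emptyset$, we find an $S$-good extension $\kappa'/\kappa$ with $[\kappa':\kappa]\delta=0$.

The restrictions of the $\beta_v$ to the completions of $\kappa'$ have invariants summing to $[\kappa':\kappa]\delta=0$. By (3) they come from an $\ell$-primary class $\beta\in\operatorname{Br}(\kappa')$. Put
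$$\alpha=\beta+(\chi,T)\in\operatorname{Br}\big(\kappa'((T))\big).$$
Over $L\kappa'$, the class $\alpha$ is the unramified class $\beta+\gamma\in\operatorname{Br}(L_0\kappa')$. This is everywhere locally zero, hence zero. So $(\varphi,\alpha)$ is a $P$-pair over $\kappa'((T))$.

The invariant of $\beta$ at $v_1$ has order $h$, and that place splits completely in $E\kappa'$. Thus $\operatorname{ind}\beta_{E\kappa'}\ge h$. By (2) and (ii), $\operatorname{ind}\alpha\ge em\cdot h=|P|$. Since $\kappa'$ is a rational function field over a finite field containing $k_1$, we are done. ∎

## 5. Passing to a two-dimensional local ring

Let $k$ be a finite field and $g$ an element of a finite group. For a complete discretely valued field $\Omega$ whose residue field contains $k$, write $\mathrm{fr}_g$ for the unramified homomorphism $\Gamma_\Omega\to\Gamma_k\to\langle g\rangle$ sending the Frobenius of $k$ to $g$.

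**Proposition 6.** *Let $k_1\supseteq\mu_\ell$ be a finite field of characteristic $p$, and let $P$ be an $\ell$-group admissible over $k_1(\xi)((T))$. Every sufficiently large finite extension $k/k_1$ of degree prime to $\ell$ has the following property.*

*Let $R$ be a complete regular local ring of dimension two with residue field $k$ and regular parameters $s,t$, where $p\in tR$. Then there is a $P$-pair of index $|P|$ over $\operatorname{Frac}R$ whose restriction to the $t$-adic completion is $(\mathrm{fr}_g,0)$ for some $g\in P$.*

*Proof.* Put $n=|P|$ and $\kappa=k_1(\xi)$. Let $(\varphi,\beta+(\chi,T))$ be a $P$-pair of index $n$ over $\kappa((T))$. Both $\beta$ and $\chi$ are killed by $n$.

*Step 1: descent to a finite $\ell$-group.* Let $\kappa(\ell)$ be the maximal pro-$\ell$ extension of $\kappa$. It contains all $\ell$-power roots of unity, and its multiplicative group is $\ell$-divisible. It splits $\beta$ by (3), because it contains the constant extensions of all $\ell$-power degrees. By inflation–restriction, $\beta$ comes from a class $\beta_0\in H^2(\operatorname{Gal}(\kappa(\ell)/\kappa),\mu_n)$.

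Let $\Omega_\infty$ be the union of the fields $M((T^{1/r}))$, where $r\ge n$ is a power of $\ell$ and $M/\kappa$ is a finite Galois $\ell$-extension containing $\mu_r$. Its Galois group $\Pi$ over $\kappa((T))$ is the inverse limit of the groups
$$\Delta=\mu_r\rtimes\operatorname{Gal}(M/\kappa),$$
and $\varphi$ factors through $\Pi$. Let $\tau:\Pi\to\mu_n$ be the Kummer cocycle of $T^{1/n}$. Then
$$\omega=\beta_0+\chi\cup\tau\in H^2(\Pi,\mu_n)$$
inflates to $\beta+(\chi,T)$.

By Hensel's lemma $\Omega_\infty^\times$ is $\ell$-divisible, so $H^1(\Omega_\infty,\mu_n)=0$. Hence inflation is injective on $H^2(\Pi',\mu_n)$ for every open subgroup $\Pi'\subseteq\Pi$. It follows that $\omega$ vanishes on $\ker(\Pi\to P)$.

The cohomology of a profinite group is the direct limit over its finite quotients. So we can fix $M$ and $r$ such that $\varphi,\beta_0,\chi,\tau$ are all defined on $\Delta$, and
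$$\omega=\beta_0+\chi\cup\tau\in H^2(\Delta,\mu_n)\ \text{ vanishes on }\ker(\Delta\to P).\tag{6}$$

Let $V\subseteq\mathbb P^1_{k_1}$ be a nonempty open subset over which $M$ is unramified. Let $k/k_1$ have degree prime to $\ell$ and be so large that $V(k)\neq\emptyset$. Extend constants to $k$. This changes neither $\Delta$ nor the index of the pair. Choose the coordinate $\xi$ so that $0\in V(k)$.

*Step 2: a family of pairs.* By §2.4, the cover of $V$ defined by $M$ lifts to a Galois cover $\mathcal V_M\to\mathcal V$ over $W=W(k)$. The subcover $V\otimes k(\mu_r)$ lifts to $\mathcal V\otimes W(k(\mu_r))$. So the $r$-th roots of unity are functions on $\mathcal V_M$, with the same Galois action as in $M$. Thus
$$\mathcal V_M\times_W\mathbb G_m\to\mathcal V\times_W\mathbb G_m,$$
given by the $r$-th power map on the second factor, is a $\Delta$-torsor.

A point of $\mathcal V\times\mathbb G_m$ with values in a field $E$ gives a homomorphism $\Gamma_E\to\Delta$ compatible with the actions on $\mu_n$. Compose it with $\Delta\to P$ and pull back $\omega$. By (6), the result is a $P$-pair over $E$.

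*Step 3: the choice of point.* The complete local ring $R$ is canonically a $W$-algebra. Put
$$\xi=\frac ts,\qquad T=\frac{s^2}{s^2+t}.$$
Let $v$ be the discrete valuation on $\operatorname{Frac}R$ given by the order of vanishing at the maximal ideal. Its residue field is the rational function field $k(\bar\xi)$, and $v(T)=1$. So $(\xi,T)$ is a point of $\mathcal V\times\mathbb G_m$ over $\operatorname{Frac}R$, and it defines a $P$-pair.

Over the $v$-adic completion, the $\Delta$-torsor is the unramified lift of $M$ with $T^{1/r}$ adjoined. The Brauer class there is $\beta+(\chi,T)$. By (2) its index depends only on $\beta$ and $\chi$, so it equals $n$. Hence the pair has index $n$ over $\operatorname{Frac}R$.

The $t$-adic completion has residue field $k((s))$, and there $(\xi,T)$ reduces to the $k$-point $(0,1)$ of $V\times\mathbb G_m$. So the homomorphism to $\Delta$ is unramified and factors through $\Gamma_k$. Since $H^2(\Gamma_k,\mu_n)=0$, the pair restricts to $(\mathrm{fr}_g,0)$ for some $g\in P$. ∎

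## 6. Proof of Theorem A(2)

We start from a pair for $G_p$ and modify it on patches where it is trivial. The next lemma provides such patches.

**Lemma 7.** *Let $L/F$ be a Galois extension of degree prime to $\ell$. There are a valuation ring $O$ of $F$ dominating $\mathcal O_K$ and a monic polynomial $f\in O[Y]$ such that:*

* *the residue field of $O$ is finite, of degree prime to $\ell$ over $\mathbb F_q$;*
* *$f$ is the minimal polynomial of a generator of $L/F$, and $0$ is a simple root of its reduction.*

*Proof.* Let $X^\circ\subseteq X$ be a dense open subset whose normalization $Y^\circ$ in $L$ is étale over it. By the definition of $q$, a model has a closed point $Q$ with $\ell\nmid[k(Q):\mathbb F_q]$.

If $s,t$ are regular parameters at $Q$, the equations $s+t^j=0$ for $j\ge2$ define infinitely many regular curve germs. One of them is the closure of a closed point $\mathfrak x\in X^\circ$. The local field $K(\mathfrak x)$ then has residue field $k(Q)$. Let $\mathfrak y\in Y^\circ$ lie above $\mathfrak x$, and put $K'=K(\mathfrak y)$. Since $[K':K(\mathfrak x)]$ divides $[L:F]$, the residue field of $K'$ has degree prime to $\ell$ over $\mathbb F_q$.

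Choose $u\in F$ defining a map to $\mathbb A^1_K$ that is étale at $\mathfrak x$. By the inverse function theorem, the values of $u$ on $Y^\circ(K')$ include a nonempty open subset of $K'$. The extension $K'/K$ is simple, and its primitive elements are dense, being a nonempty Zariski open subset of the $K$-space $K'$. So $u$ takes a primitive value at some point of $Y^\circ(K')$. That point and its image $\mathfrak x'\in X^\circ$ both have residue field $K'$. Hence $\mathfrak x'$ splits completely in $L$.

Let $O$ be the preimage of $\mathcal O_{K'}$ in $\mathcal O_{X,\mathfrak x'}$. It has $[L:F]$ extensions to $L$, which $\operatorname{Gal}(L/F)$ permutes simply transitively. By the Chinese remainder theorem, some $\vartheta\in L$ integral over $O$ has residue $0$ at one extension and residue $1$ at all the others. Its stabilizer is trivial, so $L=F(\vartheta)$. Its minimal polynomial reduces to $Y(Y-1)^{[L:F]-1}$. ∎

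Now let $G$ be as in Theorem A(2). Let $(\varphi_0,\alpha_0)$ be a $G_p$-pair over $F$ of index $|G_p|$, and let $L$ be the field cut out by $\varphi_0$. Below, $\ell$ runs over the prime divisors of $|G|$ other than $p$, and $P_\ell$ is a Sylow $\ell$-subgroup.

**The model.** For each $\ell$ take $O_\ell$ and $f_\ell$ from Lemma 7. Choose a model on which all coefficients of all $f_\ell$ define morphisms to $\mathbb P^1$. Let $A_\ell$ be the centre of $O_\ell$. It is a closed point with $\ell\nmid[k(A_\ell):\mathbb F_q]$. The coefficients of $f_\ell$ are regular at $A_\ell$, and $0$ is a simple root of the reduction of $f_\ell$ there.

Blow up the points $A_\ell$, some of which may coincide. The exceptional curve over $A_\ell$ is $\mathbb P^1_{k(A_\ell)}$, which has closed points of every degree. Apply Proposition 5 with $k_0=k(A_\ell)$. It allows us to choose on this curve a closed point $B_\ell$ whose residue field $k_\ell$ has the property of Proposition 6 for $P_\ell$. Choose the $B_\ell$ distinct, each lying on only one component of the closed fibre.

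Blow up the points $B_\ell$. The exceptional curve $C_\ell\cong\mathbb P^1_{k_\ell}$ meets the rest of the closed fibre in a single $k_\ell$-point $N_\ell$. Choose another $k_\ell$-point $Q_\ell\in C_\ell$, and put $U_\ell=C_\ell\setminus\{N_\ell,Q_\ell\}$. Take $\mathcal P$ as in §2.3 with $\mathcal P\cap C_\ell=\{N_\ell,Q_\ell\}$, so that $U_\ell\in\mathcal U$.

All of $C_\ell$ lies over $A_\ell$. By Hensel's lemma, $f_\ell$ has a root in $\widehat R_{U_\ell}$ and in the completed local rings at $N_\ell$ and $Q_\ell$. Therefore
$$(\varphi_0,\alpha_0)\text{ is trivial over }F_{N_\ell},\ F_{U_\ell}\text{ and }F_{Q_\ell}.\tag{7}$$

**The pair over $F_{Q_\ell}$.** Apply Proposition 6 to the completed local ring at $Q_\ell$, with $t$ a local equation of $C_\ell$. We get a $P_\ell$-pair of index $|P_\ell|$ that restricts to $(\mathrm{fr}_{g_\ell},0)$ over $F_{U_\ell,Q_\ell}$, for some $g_\ell\in P_\ell$.

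**The pair over $F_{U_\ell}$.** By the Grunwald–Wang theorem, a character of a global function field with values in a given finite cyclic group can be prescribed at finitely many places. There is no special case in positive characteristic [NSW, Chapter IX, §2]. So there is a homomorphism $\Gamma_{k_\ell(C_\ell)}\to\langle g_\ell\rangle$ that is locally trivial at $N_\ell$ and is unramified with Frobenius $g_\ell$ at $Q_\ell$.

This homomorphism defines a tame torsor on an open subset $V$ of $C_\ell\cong\mathbb P^1_{k_\ell}$. Lift it to $\mathcal V$ by §2.4. The ring $\widehat R_{U_\ell}$ is a $W(k_\ell)$-algebra, by Hensel's lemma. Take the fibre of the lifted torsor at an element of $F$ whose restriction to $C_\ell$ is the coordinate. This gives a homomorphism $\varphi_\ell:\Gamma_{F_{U_\ell}}\to\langle g_\ell\rangle$.

By §2.4, $\varphi_\ell$ restricts to $\mathrm{fr}_{g_\ell}$ over $F_{U_\ell,Q_\ell}$ and is trivial over $F_{U_\ell,N_\ell}$. We use the pair $(\varphi_\ell,0)$.

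**Patching.** Over all the other fields $F_Z$ we use the restriction of $(\varphi_0,\alpha_0)$. Viewed as $G$-pairs, these data agree over every branch field:

* over $F_{U_\ell,Q_\ell}$ both pairs are $(\mathrm{fr}_{g_\ell},0)$;
* over $F_{U_\ell,N_\ell}$ both are trivial, by (7);
* over every other branch field both are restrictions of $(\varphi_0,\alpha_0)$.

Lemma 2 gives a $G$-pair $(\varphi,\alpha)$ over $F$. Restriction to $F_{Q_\ell}$ shows that $|P_\ell|$ divides $\operatorname{ind}\alpha$.

By (5) and (7), $\alpha_0$ has index $|G_p|$ over some $F_Z$ with $Z$ different from all $U_\ell$ and $Q_\ell$. Over that field $\alpha=\alpha_0$, so $|G_p|$ also divides $\operatorname{ind}\alpha$. Hence $\operatorname{ind}\alpha=|G|$, and $G$ is admissible. ∎

## 7. Consequences

### Proof of Theorem B

By Theorem A it suffices to show that $G_p$ is admissible over $F$. This is clear if $G_p=1$.

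Suppose $\operatorname{char}K=p$ and $|G_p|=p^m$. We argue as in [Gui] and [Dav]. Take the valuation of a component of the closed fibre of a model, a uniformizer $T$, and a unit $u$ whose residue is not of the form $c^p-c$. The Witt vector $(u,0,\dots,0)$ of length $m$ defines a cyclic extension of degree $p^m$ in which the valuation is inert. Norms from it have valuation divisible by $p^m$, so the cyclic algebra formed with $T$ is a division algebra.

Saltman proved that over a field $F$ of characteristic $p$ with $F/\{c^p-c:c\in F\}$ infinite, a cyclic division algebra of degree $p^m$ is a crossed product for every group of order $p^m$ [Sal, Theorem 1′]. The hypothesis holds because the $T^{-j}$ with $j>0$ and $p\nmid j$ have distinct classes. So $G_p$ is admissible.

Suppose $X(K)\ne\emptyset$, so that $\operatorname{Br}(K)\to\operatorname{Br}(F)$ is injective. A Galois extension of $K$ of degree $n$ splits a class of order $n$. Hence every Galois group over $K$ is admissible over $F$. For odd $p$, the maximal pro-$p$ quotient of $\Gamma_{\mathbb Q_p}$ is free of rank $2$ [NSW, Theorem 7.5.11], which gives the remark on $\mathbb Q_p$. ∎

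### Proof of Corollary C

(1) Type $q$ clearly passes to quotients. Let $H$ be a subgroup of a group $P$ of type $q$. Put $I=\langle x\rangle$, $A=\langle x,y\rangle$ and $N=\langle x,y,z\rangle$. The series
$$1\subseteq H\cap I\subseteq H\cap A\subseteq H\cap N\subseteq H$$
has cyclic factors. Choose $x',y',z',w'$ generating them. Every element of $N$ acts on the abelian group $A$ by raising to a power of $q$, and every element of $P$ acts on $I$ in this way. So $x',y',z',w'$ show that $H$ is of type $q$.

For the other parts, consider the following condition on an $\ell$-group $P$:

(∗) There are an abelian normal subgroup $N$ with $P/N$ cyclic, and an element $x\in N$ central in $P$, such that $N/\langle x\rangle$ is generated by two elements.

Condition (∗) implies type $q$: take $a=b$ with $q^a\equiv1\pmod{|P|}$. The converse holds if $q^{\ell-1}\equiv1$ modulo the exponent of $P$. In that case the power automorphisms in the definition have order dividing both $\ell-1$ and a power of $\ell$, so they are trivial.

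(2) Abelian groups of rank at most $4$ satisfy (∗), and a group of type $q$ is generated by four elements.

(3) Metacyclic groups satisfy (∗) with $x=1$. A group of order $\ell^4$ has an abelian normal subgroup of order $\ell^3$, and this subgroup meets the centre nontrivially, so (∗) holds. Smaller groups are covered by (1).

(4) Suppose $q^{\ell-1}\not\equiv1\pmod{\ell^2}$. Choose $a=b$ with $q^a\equiv1+\ell\pmod{\ell^2}$, and take
$$x=(r,1),\quad y=(1,r),\quad z=(s,s),\quad w=(s,1).$$
The relations hold, and $\langle x,y,z\rangle$ is normal because it has index $\ell$.

Suppose instead that $q^{\ell-1}\equiv1\pmod{\ell^2}$. Then type $q$ would imply (∗). Cyclic quotients of $H_\ell\times H_\ell$ have order at most $\ell$, so there would be an abelian subgroup of order at least $\ell^5$. But both projections of an abelian subgroup have order at most $\ell^2$, a contradiction. ∎

### Proof of Proposition D

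Let $\nu$ be the minimal number of generators of the maximal pro-$p$ quotient of $\Gamma_K$. It is finite and at least $2$.

**Claim.** *If a $p$-group $P$ is admissible over $K(t)$, and $h$ is the largest order of a subgroup generated by $\nu$ elements, then $|P|\le h^2$.*

Let $(\varphi,\alpha)$ be a $P$-pair of index $|P|$. At a closed point of $\mathbb P^1_K$, let $\chi$ be the residue of $\alpha$, and let $I\subseteq D$ be inertia and decomposition groups. The residue field has characteristic $0$, so $I$ is cyclic and $|I|\chi$ is a character of $D/I$. Hence the order of $\chi$ divides $|\langle I,g\rangle|$ for some $g\in D$, and so it divides $h$.

Thus $h\alpha$ has no residues. By Faddeev's exact sequence it comes from $\operatorname{Br}(K)$.

Choose $c\in K$ at which $\varphi$ is unramified. The decomposition group there is a quotient of $\Gamma_K$, so its order divides $h$. Hence $h\alpha$ vanishes over $K((t-c))$. Since $\operatorname{Br}(K)$ injects into $\operatorname{Br}(K((t-c)))$, we get $h\alpha=0$.

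Over the function field of a $p$-adic curve, the index of every class divides the square of its period [PS, Corollary 3.9]. This proves the claim.

Now let $f>2\nu$ be prime to $p$, and let $K_f/K$ be unramified of degree $f$. Consider the subgroup of $K_f^\times$ generated by a uniformizer of $K$, the Teichmüller units and $1+\mathfrak m^2$, where $\mathfrak m$ is the maximal ideal of $\mathcal O_{K_f}$. It is open and Galois stable, with quotient $E\cong(\mathbb Z/p)^j$ for some $j\ge f$. By local class field theory, some extension $G_1$ of $\mathbb Z/f$ by $E$ is a Galois group over $K$. So $G_1$ is admissible over $K(t)$.

The group $G_2=E\times\mathbb Z/f$ has the same Sylow subgroups. Suppose it were admissible. The $p$-primary part of the Brauer class would have index $|E|$ and would be split by the subfield with Galois group $E$. Then $E$ would be admissible, and the claim would give $j\le2\nu$, a contradiction. ∎
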